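\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}


\begin{document}

\title[Global stability of shear flows and the minimal flow unit]
{Global stability of three-dimensional shear flows at arbitrary Reynolds number and the minimal flow unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study viscous incompressible flow in a periodic pipe or channel, driven by a pressure gradient or by sliding walls. We prove that every Leray-Hopf weak solution converges exponentially to the laminar flow, at any Reynolds number, if the streamwise period $L$ satisfies $SL\leq 8\pi\nu$. Here $S$ is an explicit velocity, equal to the velocity difference of the walls for plane Couette flow and to the centerline speed for the circular pipe. No symmetry or smallness is required of the solution. This establishes that sustained non-laminar motion has a minimal streamwise length. We give three extensions: to arbitrary periods, where only waves longer than $8\pi\nu/S$ can prevent laminarization, to conducting fluids in a streamwise magnetic field, and to helical flows of long pitch. We also show that $8\pi$ is the exact threshold for transient growth of the energy of rolls and waves. The proofs compare the solution with a passive scalar which the solution itself transports.
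\end{abstract}

\maketitle

\section{Introduction}

The flow of a viscous fluid along a straight pipe or channel is governed by the system
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_t u+(u\cdot\nabla)u=-\nabla p+\nu\Delta u+G\,e_x,\\
\dv u=0.
\end{array}\right.
\end{equation}
The fluid occupies $\Omega=\T_L\times D$, where $x\in\T_L=\real/L\mathbb{Z}$ is the streamwise variable and $y=(y_1,y_2)\in D$ ranges over the cross-section. The viscosity $\nu>0$ and the driving pressure gradient $G\geq0$ are constants, and $p$ is periodic. The walls slide along themselves, so that $u=g(y)e_x$ on $\partial\Omega$. The {\it laminar flow} is $U(y)e_x$, where $-\nu\Delta U=G$ in $D$ and $U=g$ on $\partial D$. It is {\it globally stable} if it is stable and attracts all solutions, however large.

Our main result is that the laminar flow is globally stable, among all three-dimensional Leray-Hopf weak solutions, as soon as a Reynolds number formed with the {\it period} is below a universal constant. Let $h$ be the half-width of the channel or the radius of the pipe, let $W$ be the spanwise period of the channel, and let $\Rey=h\max|U|/\nu$. For the three classical flows the condition reads
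\begin{equation}\label{three}
\begin{array}{ll}
L\leq 4\pi h/\Rey & \mbox{for plane Couette flow, with any } W,\\[2pt]
L\leq 8\pi h/\Rey & \mbox{for Hagen-Poiseuille flow},\\[2pt]
L\leq 4\pi h/\big[\Rey\,(1+\log^+\frac{W}{2\pi h})\big] & \mbox{for plane Poiseuille flow}.
\end{array}
\end{equation}
There is no restriction on $\Rey$. In particular, no turbulence, traveling wave or other non-laminar state can persist with a streamwise period as short as \eqref{three}.

That turbulence dies out in a box which is too small is a basic observation of numerical simulations. It goes back to the {\it minimal flow unit} of Jim\'enez and Moin \cite{JM} and of Hamilton, Kim and Waleffe \cite{HKW}. The smallest self-sustained states which have been computed in plane Couette flow have size of order $h\,\Rey^{-1/2}$, see \cite{Deguchi,YWH}. We know of no earlier proof that, for fixed cross-section and large $\Rey$, there is a streamwise period below which these flows must laminarize.

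The classical tool for such questions is the energy method of Reynolds and Orr, see \cite{Serrin,Joseph}. It gives global stability for $\Rey<20.66$ in plane Couette flow, $\Rey<49.6$ in plane Poiseuille flow and $\Rey<81.49$ in the circular pipe \cite{Busse,JC}. Shortening the period is of almost no help to it. Perturbations independent of $x$ are admissible for every $L$, and their energy can grow once $\Rey$ exceeds $20.66$, $49.6$ and $82.88$, respectively (in the channel, for suitable $W$). Perturbations which are exactly independent of $x$ do decay in the end, because their cross-stream part solves the unforced planar equations and their streamwise part is a passive scalar \cite{JH,Joseph}. The difficulty is to retain this mechanism in the presence of $x$-dependent waves of arbitrary amplitude.

Kaiser, Tilgner and von Wahl \cite{KTW} went beyond the energy threshold for three-dimensional Couette flow, but only for perturbations of limited size. The first unconditional result beyond it is the computer-assisted one of Fuentes, Goluskin and Chernyshenko \cite{FGC}, for {\it two-dimensional} Couette flow. It was developed further in \cite{DCG,IAF}. These works concern planar perturbations and moderate Reynolds numbers, and three-dimensional Couette and pipe flow are left as an open problem in \cite{FGC}. For large Reynolds number and small period there are uniqueness theorems for steady planar flows, under a smallness hypothesis on the cross-stream velocity \cite{SWX}. Finally, three-dimensional flows are known to become two-dimensional in thin domains \cite{RS} and in strong magnetic fields \cite{GD}. Such arguments use a bound on the gradient of the mean flow, whereas \eqref{three} involves only the size of the velocity.

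We split the perturbation into a streak (the streamwise average of its streamwise component), rolls (the average of the other two components) and waves (the remainder). We measure the streak from a passive scalar $\theta$ which is carried by the actual rolls of the solution. In the resulting relative energy, the lift-up of the laminar profile by the rolls is absent, and the exchange between rolls and waves cancels. The only remaining term is controlled by the oscillation of $\theta$, and this is bounded independently of the rolls. To justify the computation for weak solutions we apply the planar Ladyzhenskaya inequality on each cross-section, as was done by Bardos, Lopes Filho, Niu, Nussenzveig Lopes and Titi \cite{BLNNT}.

Besides \eqref{three}, which we obtain for pipes of any smooth cross-section, the method gives results in three settings where the period is not short:
\begin{enumerate}
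\item[(i)] for any $L$, a solution becomes laminar if its cross-stream velocity decays in an explicit band of streamwise wavenumbers, which is $0<|k|h<\Rey/2$ for plane Couette flow;
\item[(ii)] for any $L$ and any $\Rey$, a streamwise magnetic field of explicit strength makes the laminar flow globally stable;
\item[(iii)] in the circular pipe, all helical perturbations of pitch at least $\pi h\,\Rey$ decay.
\end{enumerate}

Section 2 sets up the notation. The stability theorems are proved in Section 3. In Section 4 we show that the constant in our energy estimate is optimal, and in Section 5 we discuss what remains open.

\section{Preliminaries}

We allow two kinds of cross-section, and attach a constant $\kappa$ to each:
\begin{enumerate}
\item for a {\it pipe}, $D$ is a bounded smooth domain in $\real^2$, and $\kappa=|D|/4\pi$;
\item for a {\it channel}, $D=(-h,h)\times\T_W$, and $\kappa=h^2\big(1+\log^+\frac{W}{2\pi h}\big)$.
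\end{enumerate}
These constants come from the isoperimetric inequality. A subset of $D$ of area $s$ has perimeter at least $I(s)$, where the perimeter is taken in $\real^2$ or in $\real\times\T_W$, and
\[
I(s)=2\sqrt{\pi s}\ \ \mbox{(pipe)},\qquad I(s)=\max\big\{\min(2\sqrt{\pi s},2W),\ s/h\big\}\ \ \mbox{(channel)}.
\]
The bound by the minimum is the isoperimetric inequality on a flat cylinder \cite{HHM}. The bound $s/h$ is the divergence theorem for the field $(y_1,0)$. In both cases
\begin{equation}\label{kappa}
\int_0^{|D|}\frac{s}{I(s)^2}\,ds\leq\kappa .
\end{equation}
For a channel with $W\geq2\pi h$, use $I\geq2\sqrt{\pi s}$ for $s\leq4\pi h^2$ and $I\geq s/h$ for larger $s$. If $W<2\pi h$, the minimum alone bounds the integral by $h^2/2+W^2/8\pi^2\leq h^2$.

We assume that $g$ is smooth, write $g_-=\min g$ and $g_+=\max g$, and define
\begin{equation}\label{S}
S=g_+-g_-+\frac{\kappa G}{\nu},\qquad k_*=\frac{S}{4\nu},\qquad \mu=\min\Big\{\lambda,\frac{4\pi^2}{L^2}\Big\},
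\end{equation}
where $\lambda$ is the first Dirichlet eigenvalue of $D$. For plane Couette flow, $U=U_0y_1/h$ and $S=2U_0$. For Hagen-Poiseuille flow, $U=U_c(1-|y|^2/h^2)$ and $S=U_c$. For plane Poiseuille flow, $U=U_c(1-y_1^2/h^2)$ and $S=2U_c\kappa/h^2$. Thus \eqref{three} is the condition $SL\leq8\pi\nu$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega,L^{-1}dx\,dy)$. On functions of $y$ alone they are those of $L^2(D)$. Let $\mathcal V$ be the space of smooth, periodic, divergence-free fields which vanish near the walls, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. Then $V$ consists of the divergence-free $H^1$ fields with zero trace. Vectors are written $w=(w_\parallel,w_\perp)$, with $w_\parallel=w\cdot e_x$ and $w_\perp\in\real^2$. We work with the perturbation $w=u-Ue_x$.

\begin{defn}\label{LH}
A field $w\in L^\infty_{\loc}([0,\infty);H)\cap L^2_{\loc}([0,\infty);V)$, weakly continuous with values in $H$, is a {\it Leray-Hopf solution} with datum $w_0\in H$ if:
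\begin{enumerate}
\item for all $\phi\in C_c^\infty([0,\infty);\mathcal V)$, with $u=Ue_x+w$,
\[
\int_0^\infty\big\{-(w,\partial_t\phi)-((u\cdot\nabla)\phi,w)+(w_\perp\cdot\nabla U,\phi_\parallel)+\nu(\nabla w,\nabla\phi)\big\}\,dt=(w_0,\phi(0));
\]
\item for $s=0$ and almost every $s>0$, and for all $t\geq s$,
\begin{equation}\label{ei}
\frac12\|w(t)\|^2+\nu\int_s^t\|\nabla w\|^2\leq\frac12\|w(s)\|^2-\int_s^t(w_\perp\cdot\nabla U,w_\parallel).
\end{equation}
\end{enumerate}
The times $s$ for which \eqref{ei} holds are called {\it admissible}.
\end{defn}

The Galerkin method gives such a solution for every $w_0\in H$, see \cite{Temam}. We assume neither uniqueness nor regularity.

A bar denotes the average in $x$. We decompose
\[
w=(a,v)+w',\qquad a=\overline{w_\parallel},\qquad v=\overline{w_\perp},
\]
into the {\it streak} $a$, the {\it rolls} $v$ and the {\it waves} $w'$. The decomposition is orthogonal for both $\|w\|$ and $\|\nabla w\|$, and $\dv v=0$ in $D$. The energy of rolls and waves, and the Reynolds stress, are
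\[
E=\frac12\big(\|v\|^2+\|w'\|^2\big),\qquad \sigma=\overline{w'_\parallel\,w'_\perp}.
\]

We will often use the following standard fact \cite{Temam}. If $f\in L^2(0,T;H^1_0)$ and $\partial_tf\in L^2(0,T;H^{-1})$, then $f\in C([0,T];L^2)$ and $\frac{d}{dt}\|f\|^2=2\langle\partial_tf,f\rangle$. The same is true with $V$, $V'$ and $H$ in place of $H^1_0$, $H^{-1}$ and $L^2$.

\section{Global stability}

We begin with a bound for a passive scalar which does not depend on the field stirring it. Its proof is Talenti's symmetrization \cite{Talenti}, combined with the comparison of concentrations used for parabolic equations, see \cite{ALT}. For steady drifts in a pipe with $g=0$ the bound is in \cite{INRZ}. We give the details because our drift is rough and depends on time.

\begin{lemma}\label{scalar}
Let $v\in L^\infty_{\loc}([0,\infty);L^2(D))\cap L^2_{\loc}([0,\infty);H^1_0(D))$ be divergence-free. Let $A=A(y)$ be a smooth symmetric matrix on $\overline D$ with $A\geq \mathrm{Id}$ and $A\nabla U=\nabla U$. Suppose that either $b_0=0$ or $g_-\leq U+b_0\leq g_+$. Then the problem
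\begin{equation}\label{beq}
\partial_tb+v\cdot\nabla(U+b)=\nu\dv(A\nabla b),\qquad b(0)=b_0,
\end{equation}
has a solution $b\in L^2_{\loc}([0,\infty);H^1_0(D))$, with $\partial_tb\in L^2_{\loc}([0,\infty);H^{-1}(D))$, such that $\theta=U+b$ satisfies
\begin{equation}\label{range}
g_-\leq\theta\leq g_-+S .
\end{equation}
The laminar profile $U$ also satisfies \eqref{range}.
\end{lemma}

\begin{proof}
For $\varphi\geq0$ let $\varphi^*$ be its right-continuous decreasing rearrangement, and put $K_\varphi(s)=\int_0^s\varphi^*$. Set
\[
\Theta(s)=\frac G\nu\int_s^{|D|}\frac{r}{I(r)^2}\,dr,\qquad K(s)=\int_0^s\Theta .
\]
Let $\mathcal K$ be the set of $f\in L^2(D)$ such that $f\geq g_-$ and $K_{(f-g_+)^+}\leq K$ on $[0,|D|]$. Dividing the last inequality by $s$ and letting $s\to0$, we get $f\leq g_++\Theta(0)$. By \eqref{kappa}, every element of $\mathcal K$ therefore satisfies \eqref{range}.

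We first prove a stationary statement. {\it Let $\alpha\geq0$ and $f\in\mathcal K$, and let $\tilde v\in H^1_0(D)$ be divergence-free. If $\theta\in U+H^1_0(D)$ solves
\begin{equation}\label{step}
\alpha(\theta-f)+\tilde v\cdot\nabla\theta-\nu\dv(A\nabla\theta)=G,
\end{equation}
then $\theta\in\mathcal K$.}

The drift term vanishes when \eqref{step} is tested with a truncation of $\theta$. Testing with $(g_--\theta)^+$ gives $\theta\geq g_-$. Next, let $\varphi=(\theta-g_+)^+$, $\psi=(f-g_+)^+$ and $m(c)=|\{\varphi>c\}|$. We test with $(\varphi-c)^+$ and differentiate in $c$. For almost every $c>0$ this gives
\[
-\nu\frac{d}{dc}\int_{\{\varphi>c\}}|\nabla\varphi|^2\leq\int_{\{\varphi>c\}}\big(G+\alpha(\psi-\varphi)\big)\leq Gm(c)-\alpha Z(m(c)),
\]
where $Z=K_\varphi-K$ and we have used $K_\psi\leq K$. By the coarea formula and the isoperimetric and Cauchy-Schwarz inequalities,
\[
I(m(c))^2\leq\Big(\frac{d}{dc}\int_{\{\varphi>c\}}|\nabla\varphi|\Big)^2\leq m'(c)\,\frac{d}{dc}\int_{\{\varphi>c\}}|\nabla\varphi|^2
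\]
for almost every $c\in(0,\sup\varphi)$. Combining the two displays, we see that
\begin{equation}\label{tal}
\frac{d}{dc}\,\Theta(m(c))\geq1\quad\mbox{for almost every such $c$ at which } Z(m(c))\geq0 .
\end{equation}

Suppose that $Z$ has a positive maximum, at $s_0$, and let $s_1\in[0,s_0)$ be its last zero before $s_0$. Fix $s\in(s_1,s_0)$. If $\varphi^*(s_0)<c<\varphi^*(s)$, then $s<m(c)\leq s_0$. Since $\Theta\circ m$ is nondecreasing, \eqref{tal} yields
\[
\varphi^*(s)-\varphi^*(s_0)\leq\Theta(s)-\Theta(s_0).
\]
Moreover $\varphi^*(s_0)\leq\Theta(s_0)$. For $s_0<|D|$ this says that the right derivative of $Z$ at its maximum is nonpositive, and for $s_0=|D|$ both sides vanish. Hence $Z'=\varphi^*-\Theta\leq0$ on $(s_1,s_0)$, which contradicts $Z(s_0)>0=Z(s_1)$. So $Z\leq0$ and $\theta\in\mathcal K$.

Taking $\alpha=0$ and $\tilde v=0$, we get $U\in\mathcal K$. Thus $\theta^0=U+b_0$ lies in $\mathcal K$ under either hypothesis on $b_0$. Given $\delta>0$, define $\theta^n$ by solving \eqref{step} with $\alpha=1/\delta$, $f=\theta^{n-1}$, and $\tilde v$ the average of $v$ over $((n-1)\delta,n\delta)$. This is possible by the Lax-Milgram lemma, since $\tilde v\in L^4(D)$. All the $\theta^n$ lie in $\mathcal K$. Testing with $\theta^n-U$ shows that the piecewise constant interpolants of $\theta^n-U$ are bounded in $L^2(0,T;H^1_0)$, for each $T$, uniformly in $\delta$. The interpolated drifts converge to $v$ strongly in $L^2(0,T;L^2)$. Hence a weak limit $b$, as $\delta\to0$, solves \eqref{beq} and satisfies \eqref{range}. The bound on $\partial_tb$ follows from the equation.
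\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $D$ be the cross-section of a pipe or a channel, and assume that
\begin{equation}\label{cond}
SL\leq8\pi\nu .
\end{equation}
Then every Leray-Hopf solution satisfies
\begin{equation}\label{decay}
\|w(t)\|\leq\Big(1+\frac{S}{2\nu\sqrt\mu}\Big)e^{-\nu\mu t/2}\,\|w_0\|,\quad\mbox{for all }t\geq0 .
\end{equation}
If, in addition, the initial mean streamwise velocity $U+a(0)$ takes its values in $[g_-,g_+]$, then
\begin{equation}\label{nogrowth}
E(t)\leq e^{-2\nu\mu t}E(0),\quad\mbox{for all }t\geq0 .
\end{equation}
\end{theorem}

\begin{proof}
We will not use \eqref{cond} until the last paragraph.

Test functions of the form $\phi(t,y)e_x$ in Definition \ref{LH} give the equation of the streak,
\begin{equation}\label{aeq}
\partial_ta+v\cdot\nabla(U+a)+\dv\sigma=\nu\Delta a\quad\mbox{in }D .
\end{equation}
As in \cite{BLNNT}, we apply the planar Ladyzhenskaya inequality for each fixed $x$:
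\[
\|\sigma\|\leq\frac1L\int_0^L\|w'(x,\cdot)\|^2_{L^4(D)}\,dx\leq C(D)\,\|w'\|\,\|\nabla w'\| .
\]
Hence $\sigma$ is square integrable on $(0,T)\times D$ for each $T$. So is $av$, by the same inequality. Therefore $\partial_ta\in L^2(0,T;H^{-1})$, and the streak satisfies an energy {\it equality}, whether or not $w$ does:
\begin{equation}\label{aen}
\frac12\frac{d}{dt}\|a\|^2+\nu\|\nabla a\|^2=(\sigma,\nabla a)-(av,\nabla U).
\end{equation}

Let $b$ and $\theta=U+b$ be given by Lemma \ref{scalar}, with $A=\mathrm{Id}$ and with the rolls $v$ as the drift. The difference $q=a-b$ solves $\partial_tq+v\cdot\nabla q+\dv\sigma=\nu\Delta q$, and so
\begin{equation}\label{qen}
\frac12\frac{d}{dt}\|q\|^2+\nu\|\nabla q\|^2=(\sigma,\nabla q).
\end{equation}
Our relative energy is
\[
F=\frac12\big(\|w\|^2-\|a\|^2+\|q\|^2\big)=E+\frac12\|q\|^2 .
\]
The production term in \eqref{ei} is $(w_\perp\cdot\nabla U,w_\parallel)=(av+\sigma,\nabla U)$. From \eqref{ei} we subtract the time integral of \eqref{aen}, and we add that of \eqref{qen}. The lift-up term $(av,\nabla U)$ cancels. Since $U+a-q=\theta$, we obtain, for admissible $s$ and all $t\geq s$,
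\begin{equation}\label{Fineq}
F(t)+\nu\int_s^t\big(\|\nabla v\|^2+\|\nabla q\|^2+\|\nabla w'\|^2\big)\leq F(s)-\int_s^t(\sigma,\nabla\theta).
\end{equation}

We now estimate the last term. Because $w'$ is divergence-free,
\[
\dv\sigma=\overline{w'_\perp\cdot\nabla_yw'_\parallel}-\overline{w'_\parallel\,\partial_xw'_\parallel}=\overline{w'_\perp\cdot\nabla_yw'_\parallel}.
\]
Let $c=g_-+S/2$, so that $|\theta-c|\leq S/2$ by \eqref{range}. At almost every time,
\begin{equation}\label{prod}
-(\sigma,\nabla\theta)=\int_D(\theta-c)\,\overline{w'_\perp\cdot\nabla_yw'_\parallel}\,dy\leq\frac S2\,\|w'_\perp\|\,\|\nabla_yw'_\parallel\| .
\end{equation}
The integration by parts is justified by approximating $w$ in $V$ by elements of $\mathcal V$. Indeed, $\sigma$ then converges in $L^2$ and $\dv\sigma$ in $L^1$, while $\theta\in H^1\cap L^\infty$.

Write $w'_\perp=\sum_{k\neq0}\hat w_k(t,y)e^{ikx}$, with $k\in\frac{2\pi}L\mathbb Z$, and set
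\[
B(t)=\sum_{0<|k|<k_*}(k_*^2-k^2)\,\|\hat w_k(t)\|^2 .
\]
By Young's inequality and Parseval's identity, the right side of \eqref{prod} is at most
\[
\nu\|\nabla_yw'_\parallel\|^2+\nu k_*^2\|w'_\perp\|^2\leq\nu\|\nabla_yw'_\parallel\|^2+\nu\|\partial_xw'_\perp\|^2+\nu B .
\]
The first two terms are absorbed by the dissipation in \eqref{Fineq}. What is left of the dissipation is $\nu$ times
\[
\|\nabla v\|^2+\|\nabla q\|^2+\|\partial_xw'_\parallel\|^2+\|\nabla_yw'_\perp\|^2\geq2\mu F .
\]
We conclude that
\begin{equation}\label{Fint}
F(t)+2\nu\mu\int_s^tF\leq F(s)+\nu\int_s^tB .
\end{equation}
This implies
\begin{equation}\label{Fdecay}
F(t)\leq e^{-2\nu\mu t}F(0)+\nu\int_0^te^{-2\nu\mu(t-s)}B(s)\,ds,\quad\mbox{for all } t\geq 0.
\end{equation}
To see this, let $X$ be the left side of \eqref{Fdecay} minus the right side. Then $X(0)=0$, and $X(t)+2\nu\mu\int_s^tX\leq X(s)$ for admissible $s$. Given $t$, let $s_*$ be the supremum of the admissible $s\leq t$ with $X(s)\leq0$. Then $X>0$ almost everywhere on $(s_*,t)$. Letting $s\to s_*$ along such times, we get $X(t)\leq0$.

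It remains to control $b$. By \eqref{beq}, and because $|U-c|\leq S/2$,
\[
\frac12\frac d{dt}\|b\|^2+\nu\|\nabla b\|^2=\big((U-c)v,\nabla b\big)\leq\frac\nu2\|\nabla b\|^2+\frac{S^2}{8\nu}\|v\|^2 .
\]
If $b_0=0$, then, using $\|v\|^2\leq2F$ and $\mu\leq\lambda$, we find
\begin{equation}\label{bdecay}
\|b(t)\|^2\leq\frac{S^2}{2\nu}\int_0^te^{-\nu\mu(t-s)}F(s)\,ds .
\end{equation}
Note also that $\|w\|\leq\sqrt{2F}+\|b\|$.

Now assume \eqref{cond}. It says that $2\pi/L\geq k_*$, so that $B=0$ and $F(t)\leq e^{-2\nu\mu t}F(0)$. The choice $b_0=0$ gives $2F(0)=\|w_0\|^2$, and \eqref{bdecay} becomes
\[
\|b(t)\|^2\leq\frac{S^2}{4\nu^2\mu}\,e^{-\nu\mu t}\|w_0\|^2 .
\]
This proves \eqref{decay}. Under the additional hypothesis we may choose $b_0=a(0)$ instead. Then $F(0)=E(0)$, and \eqref{nogrowth} follows from $E\leq F$.
\end{proof}

\begin{rem}
For plane Couette flow with $L\leq\min\{4h,\,4\pi h/\Rey\}$, estimate \eqref{decay} reads
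\[
\|w(t)\|\leq\Big(1+\frac2\pi\Rey\Big)\exp\Big(-\frac{\pi^2\nu t}{8h^2}\Big)\|w_0\| ,
\]
for every $W$. The perturbation may thus be amplified by a factor of order $\Rey$, as it is by lift-up in the linearized equations, but by no more, whatever its size.
\end{rem}

The same proof identifies the waves which are needed to sustain non-laminar motion when the period is long.

\begin{theorem}\label{band}
Let $L>0$ be arbitrary and let $w$ be a Leray-Hopf solution. Suppose that the Fourier coefficients $\hat w_k$ of its cross-stream velocity satisfy $\|\hat w_k(t)\|\to0$, as $t\to\infty$, for each of the finitely many wavenumbers with $0<|k|<S/4\nu$. Then $\|w(t)\|\to0$.
\end{theorem}

\begin{proof}
Take $b_0=0$. The function $B$ is locally bounded and tends to zero. Hence $F\to0$ by \eqref{Fdecay}, and then $\|b\|\to0$ by \eqref{bdecay}.
\end{proof}

This suggests that anything which damps the waves, and leaves the streak equation alone, will stabilize the flow for every period. A streamwise magnetic field is an example. In the quasi-static approximation, with insulating walls, it adds to \eqref{NS} the force $N\,j\times e_x$. Here $N>0$ is proportional to the square of the field, and the current $j$ is the orthogonal projection of $u\times e_x=w\times e_x$ onto $H$. The laminar flow is unchanged. Leray-Hopf solutions are defined as before, with this force in the weak formulation and with $N\int_s^t\|j\|^2$ added to the left side of \eqref{ei}. Perturbations independent of $x$ carry no current, so the energy method is subject to the same limits as before, however large $N$ is. The use of the current to damp $x$-dependent modes is as in \cite{GD}.

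\begin{theorem}\label{mhd}
Let $L>0$ be arbitrary, and assume that $N\geq\nu k_*^4L^2/\pi^2$. Then every Leray-Hopf solution of the quasi-static system satisfies \eqref{decay}, with $\mu$ replaced by $\lambda/4$.
\end{theorem}

\begin{proof}
The new force is orthogonal to $e_x$, so \eqref{aeq} is unchanged. Thus \eqref{Fineq} holds with $N\int_s^t\|j\|^2$ added on the left. Let $\phi\in V$ be the primitive of $w'$ in $x$ with $\overline\phi=0$. Then $\curl\phi\in H$, and $\curl(w\times e_x)=\partial_xw$. Consequently
\[
\|w'\|^2=-(\partial_xw,\phi)=-(j,\curl\phi)\leq\frac L{2\pi}\|j\|\,\|\nabla w'\| .
\]
By \eqref{prod},
\[
-(\sigma,\nabla\theta)\leq\frac\nu2\|\nabla w'\|^2+2\nu k_*^2\|w'\|^2\leq\frac{3\nu}4\|\nabla w'\|^2+\frac{\nu k_*^4L^2}{\pi^2}\|j\|^2 .
\]
This gives \eqref{Fint} with $B=0$ and with $\lambda/4$ in place of $\mu$. We conclude as in Theorem \ref{main}.
\end{proof}

In terms of the Hartmann number $\mathrm{Ha}=h\sqrt{N/\nu}$, the condition for the circular pipe is $\mathrm{Ha}\geq\Rey^2L/(16\pi h)$.

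Our last setting is that of helical flows in the circular pipe. Let $R_s$ be the rotation of the plane by the angle $s$, and let $J=R_{\pi/2}$. With $\tau=\pm2\pi/L$, a field is {\it helical of pitch $L$} if
\[
w(x+s,R_{\tau s}y)=\big(w_\parallel(x,y),R_{\tau s}w_\perp(x,y)\big)\quad\mbox{for all }s\in\real .
\]
Landman's simulations of this class at moderate Reynolds numbers found only decay \cite{Landman}. On the other hand, helical traveling waves were predicted at high Reynolds number by Smith and Bodonyi \cite{SB}, and were computed in \cite{DW}. Theorem \ref{main} excludes them for short pitch. We now exclude them for long pitch.

\begin{theorem}\label{helical}
Consider Hagen-Poiseuille flow in a pipe of radius $h$, and assume that $L\geq\pi h\,\Rey$. Then every Leray-Hopf solution which is helical of pitch $L$ satisfies
\[
\|w(t)\|\leq\Big(2+\frac{\Rey}3\Big)\exp\Big(-\frac{2\nu t}{5h^2}\Big)\|w_0\|,\quad\mbox{for all }t\geq0 .
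\]
\end{theorem}

\begin{proof}
We scale so that $h=1$. Then $U=U_c(1-|y|^2)$, $\Rey=U_c/\nu$, $|\tau|\,\Rey\leq2$ and $\lambda>5.78$. The symmetry is generated by the divergence-free field $\xi=(1,\tau Jy)$. The norms of $w$ on all cross-sections are equal, so the planar Ladyzhenskaya inequality gives $w\in L^4((0,T)\times\Omega)$. Hence $\partial_tw\in L^2(0,T;V')$.

This time we let the full velocity $u=Ue_x+w$ carry the scalar:
\begin{equation}\label{bhel}
\partial_tb+u\cdot\nabla b+w_\perp\cdot\nabla U=\nu\Delta b,\qquad b(0)=0 .
\end{equation}
For $b(t,x,y)=\tilde b(t,R_{-\tau x}y)$, this is equation \eqref{beq} for $\tilde b$, with
\[
A=\mathrm{Id}+\tau^2Jy\otimes Jy
\]
and with the drift $(u_\perp-\tau u_\parallel Jy)|_{x=0}$. This drift is divergence-free and vanishes on $\partial D$. Also $A\nabla U=\nabla U$, because $Jy\cdot\nabla U=0$. Lemma \ref{scalar} therefore gives a solution of \eqref{bhel} with $\xi\cdot\nabla b=0$ and $0\leq U+b\leq U_c$. In particular $|b|\leq U_c$.

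The field $b\xi$ is divergence-free. Hence $z=w-b\xi$ belongs to $L^2(0,T;V)$, and $\partial_tz\in L^2(0,T;V')$. We have
\[
(u\cdot\nabla)\xi=(0,\tau Jw_\perp),\qquad \Delta(b\xi)=(\Delta b)\xi+(0,2\tau J\nabla_yb).
\]
Subtracting the equation of $b\xi$ from that of $w$, we get
\[
\partial_tz+(u\cdot\nabla)z-\nu\Delta z+\nabla p=\tau\big(0,\ (w_\perp\cdot\nabla U)Jy-bJw_\perp+2\nu J\nabla_yb\big).
\]
We test with $z$. Since $w_\perp=z_\perp+\tau bJy$, we have $w_\perp\cdot\nabla U=-2U_c\,y\cdot z_\perp$ and $Jw_\perp\cdot z_\perp=-\tau b\,y\cdot z_\perp$. Moreover $2|y\cdot z_\perp|\,|Jy\cdot z_\perp|\leq|z|^2$. Therefore
\[
\frac12\frac d{dt}\|z\|^2+\nu\|\nabla z\|^2\leq|\tau|U_c\|z\|^2+\tau^2U_c\|b\|\,\|z\|+2\nu|\tau|\,\|\nabla b\|\,\|z\| .
\]
Put $\beta=b/\Rey$. Using $|\tau|\,\Rey\leq2$ and $\|\beta\|\leq\frac12\|\nabla\beta\|$, we find
\begin{equation}\label{zen}
\frac12\frac d{dt}\|z\|^2+\nu\|\nabla z\|^2\leq2\nu\|z\|^2+6\nu\|z\|\,\|\nabla\beta\| .
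\end{equation}
Next we test \eqref{bhel} with $b$. Since $w_\perp\cdot\nabla U=\dv\big((U-U_c/2)z\big)$, this gives
\begin{equation}\label{ben}
\frac12\frac d{dt}\|\beta\|^2+\nu\|\nabla\beta\|^2\leq\frac\nu2\|z\|\,\|\nabla\beta\| .
\end{equation}
Let $Y=\frac12\|z\|^2+6\|\beta\|^2$. We add twelve times \eqref{ben} to \eqref{zen}, and use
\[
12\|z\|\,\|\nabla\beta\|\leq\frac{10}3\|z\|^2+\frac{54}5\|\nabla\beta\|^2 .
\]
The result is
\[
\frac{dY}{dt}\leq-\nu\Big(\lambda-\frac{16}3\Big)\|z\|^2-\frac65\nu\lambda\|\beta\|^2\leq-\frac45\nu Y .
\]
Finally, $2Y(0)=\|w_0\|^2$ and $\|w\|\leq\|z\|+(\Rey+2)\|\beta\|\leq(2+\Rey/3)\sqrt{2Y}$.
\end{proof}

\begin{rem}
The uniqueness theorem for helical flows in \cite{BLNNT}, in its version with a symmetric force, shows that a Leray-Hopf solution with helical datum remains helical. Theorems \ref{main} and \ref{helical} together confine the pitch of any non-decaying helical perturbation to the range $8\pi/\Rey<L/h<\pi\,\Rey$.
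\end{rem}

\section{Transient growth}

Estimate \eqref{prod} discards all information on the shape of $\theta$, and one might expect this to spoil the constant. We show that it does not. For plane Couette flow, \eqref{cond} reads $U_0L\leq4\pi\nu$, and this is the exact threshold, at high Reynolds number, for the absence of growth stated in \eqref{nogrowth}.

\begin{theorem}\label{sharp}
For each $\Lambda>4\pi$ there is $\Rey_0$ with the following property. Consider plane Couette flow with $\Rey\geq\Rey_0$, $U_0L=\Lambda\nu$ and any $W$. Then there is a Leray-Hopf solution with datum in $\mathcal V$ such that $|U+a(0)|\leq U_0$ and $E(t)>E(0)$ for all small $t>0$.
\end{theorem}

\begin{proof}
We use data independent of $y_2$, and write $y$ for $y_1$. Let $k=2\pi/L$. Fix a nonzero $\chi_0\in C_c^\infty(-1,1)$ and set $\chi(y)=\chi_0(y/h)$. Define
\[
m=\frac{\|\chi''-k^2\chi\|}{\|\chi\|}\leq k^2+\frac{C_0}{h^2},
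\]
where $C_0$ depends only on $\chi_0$. Then
\begin{equation}\label{margin}
\frac{2\nu m}{U_0k}\leq\frac{4\pi}\Lambda+\frac{C_0\Lambda}{\pi\,\Rey^2}<1
\end{equation}
if $\Rey$ is large enough.

Given $\delta\in(0,1)$, choose a smooth periodic function $\rho$ with $|\rho|\leq1$, mean zero and mean square $1-\delta$. Let $P$ be periodic with $P''=\rho$. Let $\eta\in C_c^\infty(-h,h)$ satisfy $0\leq\eta\leq1$ and $\eta=1$ on the support of $\chi$. For an integer $n$, put
\[
\varphi_n=mn^{-2}\chi(y)P(ny),\qquad \psi=\chi\cos kx+\varphi_n\sin kx .
\]
We define the datum by
\[
w'=(\partial_y\psi,-\partial_x\psi,0),\qquad v=0,\qquad U+a=\eta\,U_0\rho(ny)+(1-\eta)U .
\]
It belongs to $\mathcal V$, and $|U+a|\leq U_0$.

The corresponding planar solution is global, satisfies the energy equality, and is continuous with values in $H^2$ up to $t=0$, see \cite{Temam}. Subtracting \eqref{aen} from the energy equality, we obtain at $t=0$
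\[
\frac{dE}{dt}=\int_D(U+a)\dv\sigma\,dy-\nu\|\nabla w'\|^2 .
\]
Here $\dv\sigma=\frac k2(\chi\varphi_n''-\varphi_n\chi'')$, and
\[
\|\nabla w'\|^2=\|\Delta\psi\|^2=\frac12\|\chi''-k^2\chi\|^2+\frac12\|\varphi_n''-k^2\varphi_n\|^2 .
\]
As $n\to\infty$, both $\varphi_n$ and $\varphi_n''-m\chi\rho(ny)$ tend to zero uniformly, and $\rho(ny)^2$ tends weakly to $1-\delta$. Hence
\[
\frac{dE}{dt}(0)\longrightarrow\frac m2\|\chi\|^2\big[(1-\delta)U_0k-(2-\delta)\nu m\big].
\]
By \eqref{margin}, the limit is positive for small $\delta$. It remains to take $n$ large.
\end{proof}

\begin{rem}
Theorem \ref{sharp} concerns transient growth. It does not say that global stability fails when $U_0L>4\pi\nu$. However, the constant in \eqref{cond} cannot be made arbitrarily large, even for \eqref{decay}: plane Poiseuille flow is linearly unstable for suitable $\Rey$ and $L$, see \cite{GGN}.
\end{rem}

\section{Comments and conclusions}

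Let $L_*(\Rey)$ be the infimum of the streamwise periods for which plane Couette flow is not globally stable for some $W$. We have proved that $L_*\geq4\pi h/\Rey$. The computations in \cite{Deguchi} indicate that $L_*$ is at most of order $h\,\Rey^{-1/2}$, and we have not determined the true exponent. A state with period much shorter than $h\,\Rey^{-1/2}$ would presumably have to maintain a shear much larger than the laminar one. Our results also do not improve on the energy method for general perturbations in a long box without magnetic field, where Theorem \ref{band} only reduces the question to the long waves.

Two further problems are natural. The first is flow with a prescribed flux. There the pressure gradient is an unknown function of time, and Lemma \ref{scalar} does not apply. The second is whether the magnetic field in Theorem \ref{mhd} can be chosen independently of $L$.

\begin{thebibliography}{99}

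\bibitem{ALT} A. Alvino, P.-L. Lions and G. Trombetti, {\it Comparison results for elliptic and parabolic equations via Schwarz symmetrization}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 7} (1990), 37--65.

\bibitem{BLNNT} C. Bardos, M. C. Lopes Filho, D. Niu, H. J. Nussenzveig Lopes and E. S. Titi, {\it Stability of two-dimensional viscous incompressible flows under three-dimensional perturbations and inviscid symmetry breaking}, SIAM J. Math. Anal. {\bf 45} (2013), 1871--1885.

\bibitem{Busse} F. H. Busse, {\it A property of the energy stability limit for plane parallel shear flow}, Arch. Rational Mech. Anal. {\bf 47} (1972), 28--35.

\bibitem{DCG} D. Darrow, E. Carlson and D. Goluskin, {\it Quartic Lyapunov functions for global fluid stability}, arXiv:2606.18232.

\bibitem{Deguchi} K. Deguchi, {\it Self-sustained states at Kolmogorov microscale}, J. Fluid Mech. {\bf 781} (2015), R6.

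\bibitem{DW} K. Deguchi and A. G. Walton, {\it A swirling spiral wave solution in pipe flow}, J. Fluid Mech. {\bf 737} (2013), R2.

\bibitem{FGC} F. Fuentes, D. Goluskin and S. Chernyshenko, {\it Global stability of fluid flows despite transient growth of energy}, Phys. Rev. Lett. {\bf 128} (2022), 204502.

\bibitem{GD} B. Gallet and C. R. Doering, {\it Exact two-dimensionalization of low-magnetic-Reynolds-number flows subject to a strong magnetic field}, J. Fluid Mech. {\bf 773} (2015), 154--177.

\bibitem{GGN} E. Grenier, Y. Guo and T. Nguyen, {\it Spectral instability of general symmetric shear flows in a two-dimensional channel}, Adv. Math. {\bf 292} (2016), 52--110.

\bibitem{HKW} J. M. Hamilton, J. Kim and F. Waleffe, {\it Regeneration mechanisms of near-wall turbulence structures}, J. Fluid Mech. {\bf 287} (1995), 317--348.

\bibitem{HHM} H. Howards, M. Hutchings and F. Morgan, {\it The isoperimetric problem on surfaces}, Amer. Math. Monthly {\bf 106} (1999), 430--439.

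\bibitem{IAF} V. Iligaray, D. Aballay and F. Fuentes, {\it Improved global stability bounds for two-dimensional plane Poiseuille flow}, arXiv:2604.23915.

\bibitem{INRZ} G. Iyer, A. Novikov, L. Ryzhik and A. Zlato\v{s}, {\it Exit times of diffusions with incompressible drift}, SIAM J. Math. Anal. {\bf 42} (2010), 2484--2498.

\bibitem{JM} J. Jim\'enez and P. Moin, {\it The minimal flow unit in near-wall turbulence}, J. Fluid Mech. {\bf 225} (1991), 213--240.

\bibitem{Joseph} D. D. Joseph, {\it Stability of Fluid Motions I}, Springer, 1976.

\bibitem{JC} D. D. Joseph and S. Carmi, {\it Stability of Poiseuille flow in pipes, annuli, and channels}, Quart. Appl. Math. {\bf 26} (1969), 575--599.

\bibitem{JH} D. D. Joseph and W. Hung, {\it Contributions to the nonlinear theory of stability of viscous flow in pipes and between rotating cylinders}, Arch. Rational Mech. Anal. {\bf 44} (1971), 1--22.

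\bibitem{KTW} R. Kaiser, A. Tilgner and W. von Wahl, {\it A generalized energy functional for plane Couette flow}, SIAM J. Math. Anal. {\bf 37} (2005), 438--454.

\bibitem{Landman} M. J. Landman, {\it On the generation of helical waves in circular pipe flow}, Phys. Fluids A {\bf 2} (1990), 738--747.

\bibitem{RS} G. Raugel and G. R. Sell, {\it Navier-Stokes equations on thin 3D domains. I}, J. Amer. Math. Soc. {\bf 6} (1993), 503--568.

\bibitem{Serrin} J. Serrin, {\it On the stability of viscous fluid motions}, Arch. Rational Mech. Anal. {\bf 3} (1959), 1--13.

\bibitem{SWX} K. Sha, Y. Wang and C. Xie, {\it Uniform structural stability and uniqueness of Poiseuille flows in a two dimensional periodic strip}, arXiv:2011.07467.

\bibitem{SB} F. T. Smith and R. J. Bodonyi, {\it Amplitude-dependent neutral modes in the Hagen-Poiseuille flow through a circular pipe}, Proc. Roy. Soc. London A {\bf 384} (1982), 463--489.

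\bibitem{Talenti} G. Talenti, {\it Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 3} (1976), 697--718.

\bibitem{Temam} R. Temam, {\it Navier-Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.

\bibitem{YWH} Q. Yang, A. P. Willis and Y. Hwang, {\it Energy production and self-sustained turbulence at the Kolmogorov scale in Couette flow}, J. Fluid Mech. {\bf 834} (2018), 531--554.

\end{thebibliography}

\end{document}
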